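\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\One}{\mathbf1}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\dist}{\operatorname{dist}}
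\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Continuous products of spins:\\
multiplicative integrals for compact\\ and Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An irreducible homogeneous continuous tensor product of
representations (a multiplicative integral, in the terminology of
Vershik, Gelfand and Graev) is constructed over $\R^d$, for every $d$
and every compact metrizable group with trivial center. The Fock space
construction fails for these groups, and for all groups with Kazhdan's
property (T). The Kazhdan groups that admit a multiplicative integral
are characterized, which settles the existence problem for all simple
Lie groups.
\end{abstract}

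\section*{Introduction}
Place an irreducible unitary representation of a group $G$ at each of
finitely many points. The tensor product is an irreducible
representation of $G\times\dots\times G$. Is there such a product over
a continuum of points, all on an equal footing? For $G=\SO(3)$ one is
asking for a homogeneous continuum of spins.

Let $G$ be a locally compact second countable group. A \emph{box} is a
product of $d$ nonempty bounded intervals $[a,b)$, and an
\emph{elementary set} is a finite union of boxes. For $\ga\in G$, denote
by $\ga_A$ the function $\R^d\to G$ equal to $\ga$ on $A$ and to $1$
elsewhere. These functions, for elementary $A$, generate the group $\St$
of \emph{step currents}. Those equal to $1$ outside $A$ form a subgroup
$\St_A$.

\begin{definition}\label{def}
A \emph{multiplicative integral} of $G$ over $\R^d$ is a
projective\footnote{%
That is, a homomorphism to the group $\PU(H)$ of unitary operators modulo
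scalars, which carries the quotient of the strong topology. Admitting
projective representations strengthens our negative results. The
representations built in Section~2 are ordinary ones.}
unitary representation $\pi$ of $\St$ on a separable Hilbert space $H$
such that

(a) $\pi$ is irreducible, and $\ga\mapsto\pi(\ga_A)$ is continuous for
each elementary $A$;

(b) each von Neumann algebra $\M_A=\pi(\St_A)''$ is a type I factor, and
the algebras of disjoint sets commute; thus
\[
\M_{A\uplus B}=\M_A\otimes\M_B\,;
\]

(c) there is a continuous homomorphism $h\mapsto T_h$ from $\R^d$ to
$\PU(H)$ such that $T_h\pi(g)T_h^{-1}=\pi(g(\cdot-h))$.

It is \emph{trivial} if $\dim H=1$. It \emph{has a product state} if,
for some box $Q$, some normal state on $\M_Q$ factorizes over every
partition of $Q$ into finitely many elementary sets.
\end{definition}

The term, and examples for $\SL(2,\R)$, $\SO(n,1)$ and $\SU(n,1)$, are due
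to Vershik, Gelfand and Graev \cite{VGG1,VGG2}. Their representations
belong to the Fock space scheme of Araki \cite{Ar} and Streater
\cite{St}, and accept all bounded measurable currents on a base of finite
measure. The scheme needs an unbounded cocycle of $G$. It gives nothing
when $G$ has Kazhdan's property (T), in particular when $G$ is compact, or
is a simple Lie group of higher rank.

There is no alternative to Fock space as long as the factorization is
$\s$-additive on all measurable sets. For probability spaces this is
Tsirelson's answer \cite{Ts,Ts14} to a question of Feldman \cite{Fe}. For
type I factors it is a conjecture of Araki and Woods \cite{AW}, proved by
Vidmar \cite{Vi}. Over elementary sets, however, non-Fock factorizations
exist \cite{Po,TV}. Vershik and Graev \cite[Sect.~1]{VG1} state the
existence problem for a general group $G$, and point to non-Fock
factorizations as a possibility not yet studied. In higher rank they
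later turned to nonunitary representations \cite{VG2}. For compact $G$, the
familiar homogeneous irreducible representations (the energy
representation, and the positive energy representations of loop groups;
see \cite{JN}) are not defined on step currents.

We show that the non-Fock possibility is real, and find its exact scope
among Kazhdan groups.
\begin{itemize}
\item Every nontrivial compact metrizable group with trivial center has a
nontrivial multiplicative integral over $\R^d$. It is covariant under all
Euclidean motions, has an invariant vector with finite range of
dependence, and extends to currents with any prescribed modulus of
continuity in $L_1$ (Theorem \ref{main}).
\item A Kazhdan group has a nontrivial multiplicative integral if and only
if it maps, with dense image, into such a compact group. A nontrivial
integral of a Kazhdan group never has a product state
(Theorem \ref{kazhdan}). Thus its factorization comes from no continuous
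product of probability spaces, not even from a black noise.
\item A connected simple Lie group has a nontrivial multiplicative
integral if and only if it is compact, or locally isomorphic to $\SO(n,1)$
or $\SU(n,1)$ (Corollary \ref{perfect}).
\end{itemize}

The idea is as follows. Currents act on a gas of spinning particles
reducibly, because they commute with the positions of the particles. We
hide the positions in a much denser Poisson gas of spinless particles.
Then we split the particles, old and new, into tiny clusters of
spins, on which currents act irreducibly. Now the new positions are the
obstacle, so we hide them in turn, and continue forever. Passing to a
limit of classical objects on rapidly separating scales is an idea of
Tsirelson and Vershik \cite{TV}. Inductive limits obtained by splitting
spins on a fixed lattice were studied by Jones \cite{Jo}, who showed in an
example that translations fail to be continuous. Building a state from
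small singlets recalls valence bond states \cite{AKLT}.

\section{Elementary step}
Throughout Sections 1 and 2, $G\ne\{1\}$ is a compact metrizable group
with trivial center. Its representations $V,W,E_i,\tau$ are continuous,
unitary and finite-dimensional, and $\C$ stands for the trivial one. We
fix one model for each class of irreducible representations. Lebesgue
measure of $C\subset\R^d$ is $|C|$, the open $r$-neighborhood of $C$ is
$C^{+r}$, and $B_r(x)$ is an open ball.

\begin{lemma}\label{group}
For every $V$ there are $k\ge3$ and nontrivial irreducible
$E_1,\dots,E_k$ such that $W=E_1\otimes\dots\otimes E_k$ contains
$V\oplus\C$.
\end{lemma}

\begin{proof}
Call a representation balanced if it is a nonempty tensor product of
representations $\tau\otimes\bar\tau$, with $\tau$ irreducible and
$\dim\tau>1$. A balanced representation is self-conjugate and contains
$\C$. So the matrix elements of balanced representations span a
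self-adjoint unital algebra. This algebra separates points, since an
element acting trivially in every $\tau\otimes\bar\tau$ is scalar in every
irreducible representation, hence central. By the Stone--Weierstrass
theorem and Schur orthogonality, every irreducible representation occurs
in a balanced one.

Thus $V\oplus\C$ embeds in a balanced representation when $V$ is
irreducible and nontrivial. The same holds for $V=\C$: as
$\tau\otimes\bar\tau$ is reducible and self-conjugate, its tensor square
contains $\C$ at least twice. Finally, if $W_i\supset V_i\oplus\C$ for
$i=1,2$, then $W_1\otimes W_2\supset V_1\oplus V_2\oplus\C$. An extra
balanced factor ensures $k\ge3$.
\end{proof}

For a bounded Borel set $A\subset\R^d$, let $\F(A,V)$ be the symmetric
Fock space over $L_2(A;V)$. Following \cite{Gu}, we realize it as the
space of square integrable sections $\s\mapsto\xi(\s)\in V^{\otimes\s}$
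over the finite sets $\s\subset A$. The measure $d\s$ is
$dx_1\cdots dx_n/n!$ on $n$-point sets, and the vacuum $\vac$ is the
indicator of $\s=\emptyset$. We have
\[
\F(A\uplus B,V)=\F(A,V)\otimes\F(B,V)\,,\qquad
\F(A,V_1\oplus V_2)=\F(A,V_1)\otimes\F(A,V_2)\,;
\]
in both cases $(\xi\otimes\eta)(\s)$ is the orthogonal sum of the terms
$\xi(\s_1)\otimes\eta(\s_2)$, $\s=\s_1\uplus\s_2$. Measurable functions
$g:\R^d\to G$ act by
\[
\bigl(\pi_V(g)\xi\bigr)(\s)=\Bigl(\bigotimes_{x\in\s}V(g(x))\Bigr)\xi(\s)\,.
\]
By dominated convergence, $\pi_V$ is strongly continuous for convergence
in measure on $A$.

A unit vector $\xi$ determines a \emph{random set}, distributed
$|\xi(\s)|^2\,d\s$. The random set of $\xi\otimes\eta$ is the union of
independent random sets of $\xi$ and of $\eta$. Say that $\xi$ has
\emph{density at most $M$} if, for every Borel $C$, its random set has on
average at most $M|C|$ points in $C$. Vectors of bounded density are dense
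in the unit sphere (take bounded sections that vanish when $\#\s$ is
large).

Fix $V$ and $W$ as in Lemma \ref{group}, and two numbers $\la,r>0$. The
elementary step consists of two operations.

\emph{Filling.} Write $W=V\oplus\C w\oplus W_0$, where $w$ is an invariant
unit vector, and define
\[
I^A:\F(A,V)\to\F(A,W)\,,\qquad I^A\xi=\xi\otimes c_\la\otimes\vac\,,
\]
where $c_\la(\s)=e^{-\la|A|/2}\la^{\#\s/2}\,w^{\otimes\s}$. This is an
isometry, and
\begin{equation}\label{fill}
I^{A\uplus B}=I^A\otimes I^B\,,\qquad \pi_W(g)I^A=I^A\pi_V(g)\,.
\end{equation}
It adds to the random set an independent Poisson set of intensity $\la$.

\emph{Splitting.} Let $\C e$ be one more trivial representation, $|e|=1$,
and put
\[
W^+=W\oplus\C e\,,\qquad E=E_1\oplus\dots\oplus E_k\,,\qquad
V'=W^+\oplus E\,.
\]
Particles belonging to $W^+$ are called \emph{cores}, and those belonging
to $E$, \emph{satellites}. Writing $\bar z$ for the barycenter of
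$z_1,\dots,z_k$, let
\begin{equation}\label{Delta}
\Delta=\{z\in B_1(0)^k:|z_1-\bar z|<\dots<|z_k-\bar z|\}\,.
\end{equation}
This set is open, invariant under orthogonal transformations of $\R^d$,
and nonempty because $k\ge3$. The inequalities will let us recover the
order of $k$ satellites from their positions.

The space $\F(B_r(x),E)=\bigotimes_i\F(B_r(x),E_i)$ contains the product
of the one-particle spaces, which is $L_2(B_r(x)^k;W)$. For $v\in W$, let
$s_xv$ be $v$ times the $L_2$-normalized indicator of
$\{(x+rz_1,\dots,x+rz_k):z\in\Delta\}$. Let $u_x$ be the unitary involution
of $W^+\otimes\F(B_r(x),E)$ that exchanges
\[
v\otimes\vac\quad\longleftrightarrow\quad e\otimes s_xv\qquad(v\in W)
\]
and fixes everything orthogonal to these vectors.

View $\F(A,V')=\F(A,W^+)\otimes\F(A,E)$ as a space of sections over the set
$\s$ of cores, with fiber $(W^+)^{\otimes\s}\otimes\F(A,E)$. Call a core
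$x\in\s$ \emph{free} if $B_{3r}(x)$ lies in $A$ and contains no other core.
The balls $B_r(x)$ around free cores are disjoint, so the corresponding
operators $u_x$ act on different tensor factors of the fiber. Their
product, taken in each fiber, is a unitary operator $U^A$ on $\F(A,V')$.
Since $\F(A,W)\subset\F(A,V')$, we get an isometry
\[
J^A=U^AI^A:\F(A,V)\to\F(A,V')\,.
\]
The whole construction commutes with isometries of $\R^d$.

For $\eta\in\F(A,W)$, the vector $U^A\eta$ is a function of the cores $\s$
and of the satellite positions $y=(y_{x,i})$, where $x$ is free and
$1\le i\le k$. Its value is a normalized indicator in $y$ times
$\eta(\s)$, with the following convention. The factor
$W=E_1\otimes\dots\otimes E_k$ of a free core $x$ is spread over the points
$y_{x,1},\dots,y_{x,k}$, and $x$ itself carries $e$. In terms of the
random set, each free $x$ acquires $k$ satellites $x+rz_i$, with $z$
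uniform in $\Delta$.

\begin{lemma}\label{estimates}
Let $\xi$ be a unit vector of density at most $M$, in $\F(A,V)$ or in
$\F(A\uplus B,V)$ as appropriate.

(a) $J^A\xi$ and $(J^A\otimes J^B)\xi$ have density at most
$(k+1)(M+\la)$.

(b) $\|\pi_{V'}(g)J^A\xi-J^A\pi_V(g)\xi\|^2\le2(M+\la)\,\theta_r(g)$, where
\[
\theta_r(g)=\sum_{i=1}^k\sup_{|h|\le r}
\int\|E_i(g(x+h))-E_i(g(x))\|\,dx\,.
\]
If $g$ is constant on $A$, then $\pi_{V'}(g)J^A=J^A\pi_V(g)$.

(c) $\|J^{A\uplus B}\xi-(J^A\otimes J^B)\xi\|^2\le
4(M+\la)\,|(\partial A\cup\partial B)^{+3r}|$.
\end{lemma}

\begin{proof}
The vector $\eta$ obtained from $\xi$ by filling has density at most
$M+\la$.

(a) The mean number of $i$-th satellites in $C$ is at most
$(M+\la)\int\Pr(x+rz_i\in C)\,dx=(M+\la)|C|$. This does not depend on the
rule that declares a core free, so it covers $U^A\otimes U^B$ too.

(b) By \eqref{fill} we have to compare $\pi_{V'}(g)U^A\eta$ with
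$U^A\pi_W(g)\eta$. At $(\s,y)$, each is obtained from the value of
$U^A\eta$ by a tensor product of unitaries. The only difference is that
the first product has $E_i(g(y_{x,i}))$ where the second has $E_i(g(x))$.
The squared norm of the difference of the two products is therefore at
most $2\sum_{x,i}\|E_i(g(y_{x,i}))-E_i(g(x))\|$. Take the expectation. For
the last claim, note that all satellites lie in $A$.

(c) The operators $U^{A\uplus B}$ and $U^A\otimes U^B$ agree in the fiber
over $\s$ unless $\s$ meets $(\partial A\cup\partial B)^{+3r}$. The
probability of that event is at most the mean number of points of the
random set of $\eta$ in this neighborhood.
\end{proof}

An operator on $\F(A,\cdot)$ is said to \emph{live on} $C\subset A$ if it
has the form $a\otimes\One$ on
$\F(C,\cdot)\otimes\F(A\setminus C,\cdot)$. Put $\Phi^A(a)=(J^A)^*aJ^A$.

\begin{lemma}\label{local}
If $a$ lives on $C$, then $\Phi^A(a)$ lives on $A\cap C^{+6r}$. As an
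operator on $\F(C^{+6r},V)$ it is the same for all $A\supset C^{+6r}$. If
$a,b$ live on sets with disjoint $6r$-neighborhoods, then
$\Phi^A(ab)=\Phi^A(a)\Phi^A(b)$.
\end{lemma}

\begin{proof}
For $N\subset A$, let $U_N$ be the fiberwise product of $u_x$ over the
free cores $x\in N$. It lives on $A\cap N^{+3r}$, and
$U^A=U_{A\setminus N}U_N$. Take $N=A\cap C^{+3r}$. Then $U_{A\setminus N}$
lives on $A\setminus C$ and commutes with $a$. Hence
$(U^A)^*aU^A=U_N^*aU_N$ lives on $A\cap C^{+6r}$. If $A\supset C^{+6r}$,
the condition $B_{3r}(x)\subset A$ holds for all $x\in N$, and $U_N$ does
not depend on $A$. All three claims now follow, since conjugation by $U^A$
is multiplicative and $I^A$ factorizes over any partition of $A$.
\end{proof}

The next two lemmas are the source of irreducibility. Let $D$ be a cube,
and $P_\la$ the law of the Poisson set of intensity $\la$ in $D$.

\begin{lemma}\label{hide}
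For each unit vector $\xi\in\F(D,V)$, the total variation distance between
$|I^D\xi(\s)|^2\,d\s$ and $P_\la$ tends to $0$ as $\la\to\infty$.
\end{lemma}

\begin{proof}
For $f\in L_1(d\s)$, let $f*P_\la$ be the image of $(f\,d\s)\times P_\la$
under the union of sets. We prove that
\[
\Bigl\|f*P_\la-\Bigl(\int f\,d\s\Bigr)P_\la\Bigr\|\to0\,;
\]
the lemma is the case $f=|\xi|^2$. The measure inside the norm is linear in
$f$ and has norm at most $2\|f\|_1$, so a total set of functions $f$
suffices. The exponential functions $f(\s)=\prod_{x\in\s}p(x)$, with bounded
$p\ge0$, are total in $L_2(d\s)$,\footnote{%
The restriction $p\ge0$ is harmless, since the exponential vector of
$\sum t_jp_j$ is an entire function of the numbers $t_j$.}
hence in $L_1(d\s)$. For such $f$ the measure $f*P_\la$ is $\int f\,d\s$
times the Poisson law of intensity $\la+p$. The Hellinger affinity between
that law and $P_\la$ is
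\[
\exp\Bigl(-\frac12\int_D\bigl(\sqrt{\la+p(x)}-\sqrt\la\,\bigr)^2dx\Bigr)
\to1\,.\qedhere
\]
\end{proof}

For a partition $\cP$ of $D$ into finitely many cubes, we treat the compact
group $G^\cP$ as a subgroup of $\St_D$. Given a continuous function $t$ on
$G^\cP$ and a continuous unitary representation $\rho$ of $G^\cP$, write
$\rho(t)=\int t(g)\rho(g)\,dg$. Call $t$ \emph{contractive} if
$\|\rho(t)\|\le1$ for all irreducible $\rho$, and therefore for all $\rho$.

\begin{lemma}\label{move}
Let $\xi,\eta\in\F(D,V)$ be unit vectors, and $\eps>0$. If $\la$ is large
enough, and then $r$ is small enough, there are a partition $\cP$ and a
contractive function $t$ on $G^\cP$ such that
\[
\|\pi_{V'}(t)J^D\xi-J^D\eta\|\le\eps\,.
\]
\end{lemma}

\begin{proof}
We omit the superscript $D$ and put $\delta=\eps/7$. By Lemma \ref{hide}
and the inequality $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$, the functions
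$|I\xi(\cdot)|$ and $|I\eta(\cdot)|$ are $\delta$-close in $L_2(d\s)$ for
all large $\la$. Fix such a $\la$.

Let $\cQ$ be a partition of $D$ into congruent cubes. Call a vector of
$\F(D,W)$ simple if it vanishes when $\s$ has two points in one cube, and
otherwise depends only on the set $s\subset\cQ$ of occupied cubes; here
$W^{\otimes\s}$ is identified with $W^{\otimes s}$. As the mesh of $\cQ$
tends to $0$, the projection onto simple vectors tends strongly to $\One$.
So we can fix $\cQ$ and simple vectors $\xi',\eta'$ that are $\delta$-close
to $I\xi,I\eta$. For each $s\subset\cQ$, choose a unitary operator $Y_s$ on
$W^{\otimes s}$ with
\[
|Y_s\xi'(s)-\eta'(s)|=\bigl|\,|\xi'(s)|-|\eta'(s)|\,\bigr|\,.
\]
The simple vector $\xi''(s)=Y_s\xi'(s)$ satisfies
$\|\xi''-\eta'\|\le3\delta$. It remains to find a contractive $t$ with
\begin{equation}\label{goal}
\|\pi_{V'}(t)U\xi'-U\xi''\|\le2\delta\,.
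\end{equation}

Let $\cP$ be a subdivision of $\cQ$ into smaller congruent cubes, called
cells. An irreducible representation of $G^\cP$ is an outer tensor product
$\tau=\bigotimes_{p\in\cP}\tau_p$ of irreducible representations of $G$.
Call $\tau$ admissible if, in each cube of $\cQ$, either all $\tau_p$ are
trivial or the following holds. Exactly $k$ cells have nontrivial
$\tau_p$; their centers are at distinct distances from the barycenter of
these $k$ centers; and, in the order of increasing distance, these cells
carry $E_1,\dots,E_k$. The space of an admissible $\tau$ is thereby
identified with $W^{\otimes s}$, where $s$ is the set of cubes of the
second kind. Only finitely many $\tau$ are admissible. By the Peter--Weyl
theorem there is a continuous $t$ with $\tau(t)=Y_s$ for admissible $\tau$,
and $\tau(t)=0$ for all other irreducible $\tau$. This $t$ is contractive.

Call a configuration $(\s,y)$ at which $U\xi'\ne0$ good if

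(i) for each $x\in\s$, the ball $B_{3r}(x)$ lies in a single cube of $\cQ$
(so all cores are free);

(ii) the satellites lie in distinct cells, and for each $x$ the centers of
the cells containing $y_{x,1},\dots,y_{x,k}$ satisfy the strict
inequalities of \eqref{Delta}.

At a good configuration the cores carry $e$, and $G^\cP$ acts on the
satellites by an admissible representation. So $\pi_{V'}(t)$ acts there as
$Y_s$, and the two vectors in \eqref{goal} agree. At every configuration,
each of them has norm at most $|U\xi'(\s,y)|$. Hence \eqref{goal} holds if
the configurations that are not good have weight at most $\delta^2$ with
respect to $|U\xi'|^2$. For all small $r$, condition (i) fails with weight
at most $\delta^2/2$. Given $r$, almost every configuration satisfies (ii)
for all sufficiently fine $\cP$. So we can choose $\cP$ for which (ii)
fails with weight at most $\delta^2/2$.
\end{proof}

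\section{Factorization, irreducibility, vacuum}
Fix a bi-invariant metric on $G$, and a nondecreasing function $\om$ on
$(0,1]$ with $\om(r)\ge r$ and $\om(0+)=0$. The convergence to $0$ may be
arbitrarily slow. Let $\G$ consist of all measurable $g:\R^d\to G$ (modulo
null sets) that equal $1$ outside a bounded set and satisfy
\[
[g]=\sup_{0<|h|\le1}\frac1{\om(|h|)}\int\dist\bigl(g(x+h),g(x)\bigr)\,dx
<\infty\,.
\]
Since $[gg']\le[g]+[g']$ and $[g^{-1}]=[g]$, this is a group, and it
contains $\St$. Let $\G_A$ be the subgroup of currents supported on $A$,
that is, equal to $1$ outside $A$. For $L=1,2,\dots$ put
\[
D_L=[-L,L)^d\,,\qquad \G(L)=\{g\in\G_{D_L}:[g]\le L\}\,.
\]
Let $\A$ be the ring of bounded Borel sets $A$ with
$|(\partial A)^{+r}|=O(\om(r))$ as $r\to0$. It contains elementary sets,
polytopes and balls. If $g\in\G$ and $A\in\A$, then the current equal to
$g$ on $A$ and to $1$ elsewhere belongs to $\G_A$.

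\begin{theorem}\label{main}
Let $G\ne\{1\}$ be a compact metrizable group with trivial center. For
every $d$ and $\om$ there are a unitary representation $\pi$ of $\G$ on a
separable Hilbert space $H$ and a unit vector $\Om\in H$ with the following
properties.

(a) The restriction of $\pi$ to $\St$ is irreducible. If $\ga\ne1$ and $A$
is a box, then $\pi(\ga_A)$ is not a scalar.

(b) For each $A\in\A$, the algebra $\pi(\G_A)''$ is a type I factor. For
elementary $A$ it equals $\pi(\St_A)''$.

(c) On each $\G(L)$, $\pi$ is strongly continuous for convergence in
measure.

(d) The group of all isometries $h$ of $\R^d$ has a strongly continuous
unitary representation $T$ on $H$ such that $T_h\Om=\Om$ and
$T_h\pi(g)T_h^*=\pi(g\circ h^{-1})$.

(e) The function $\phi(g)=\ip{\pi(g)\Om}\Om$ satisfies
$\phi(gg')=\phi(g)\phi(g')$ whenever $g,g'$ are supported on sets at
distance at least $1$.

In particular, $\pi|_\St$ is a nontrivial multiplicative integral.
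\end{theorem}

The proof follows three lemmas. We iterate the elementary step, starting
from $V_0=\{0\}$. Step $n$ has parameters $W_n,k_n,\la_n,r_n$, and gives
$V_{n+1}=V'_n$ and isometries
\[
J_n^A:\F(A,V_n)\to\F(A,V_{n+1})\,.
\]
We write $\pi_n$ for $\pi_{V_n}$. As soon as $V_m$ is known, choose for
each $L$ a sequence $(\xi_{L,m,j})_{j\ge1}$ of vectors of bounded density,
dense in the unit sphere of $\F(D_L,V_m)$. List all irreducible
representations of $G$ as $\tau_0,\tau_1,\dots$, repetitions being allowed.

The parameters are chosen together with auxiliary numbers $M_n,N_n$, where
$M_0=N_0=1$. At step $n$ the order of the choices is as follows.

1. Choose $W_n$ and $k_n$ by Lemma \ref{group}, applied to
$V_n\oplus\tau_n$.

2. Consider the finitely many pairs $\xi_{L,m,i},\xi_{L,m,j}$ with
$L,m,i,j\le n$, carried into $\F(D_L,V_n)$ by the previous isometries.
Choose $\la_n$ large enough for Lemma \ref{move}, for all these pairs and
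$\eps=2^{-n}$. Put $M_{n+1}=(k_n+1)(M_n+\la_n)$.

3. Choose $r_n$ small enough for the same applications of Lemma
\ref{move}, and such that
\begin{equation}\label{choice}
\begin{gathered}
r_n\le2^{-n}/24\,,\qquad M_{n+1}\,\om(3r_n)\le4^{-n}\,,\\
2M_{n+1}\,\theta_{r_n}(g)\le N_n^{-2}\quad\text{for all }g\in\G(N_n)\,.
\end{gathered}
\end{equation}
The last condition can be met. Indeed, for each $\delta>0$ there is
$C_\delta$ with $\|E_i(\ga)-E_i(\ga')\|\le\delta+C_\delta\dist(\ga,\ga')$,
so $\theta_r\to0$ uniformly on $\G(N_n)$ as $r\to0$.

4. For each of the pairs, take $\cP$ and $t$ from Lemma \ref{move}. Choose
an integer $N_{n+1}\ge2N_n$ such that, for all of them,
\begin{equation}\label{next}
G^\cP\subset\G(N_{n+1})\,,\qquad 2^n\|t\|_{L_1}\le N_{n+1}\,.
\end{equation}

For $A\in\A$, let $H_A$ be the inductive limit of the Hilbert spaces
$\F(A,V_n)$. It is separable and comes with isometries
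$\iota_n=\iota_n^A:\F(A,V_n)\to H_A$ such that $\iota_{n+1}J_n^A=\iota_n$.
Their ranges increase to a dense subspace.

\begin{lemma}\label{limit}
For each $g\in\G$ the strong limit
$\pi_A(g)=\lim_n\iota_n\pi_n(g)\iota_n^*$ exists, and depends only on
$g|_A$. It defines a unitary representation of $\G$, strongly continuous
for convergence in measure on each $\G(L)$. If $C\ge1$ and
$\zeta\in\F(A,V_n)$ is a unit vector of density at most $CM_n$, then
\begin{equation}\label{error}
\|\pi_A(g)\iota_n\zeta-\iota_n\pi_n(g)\zeta\|\le2\sqrt C/N_n
\quad\text{for all }g\in\G(N_n)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta_n=\zeta$ and $\zeta_{j+1}=J_j^A\zeta_j$ for $j\ge n$. By Lemma
\ref{estimates}(a), $\zeta_j$ has density at most $CM_j$. By Lemma
\ref{estimates}(b) and \eqref{choice},
\[
\|\iota_{j+1}\pi_{j+1}(g)\zeta_{j+1}-\iota_j\pi_j(g)\zeta_j\|
\le\sqrt C/N_j\quad\text{for }g\in\G(N_j)\,.
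\]
So the contractions $\iota_j\pi_j(g)\iota_j^*$ converge on a total set of
vectors, hence on each vector, uniformly in $g\in\G(L)$. This gives
existence, continuity and \eqref{error}. The limit is multiplicative in $g$
and equals $\One$ at $g=1$. Thus $\pi_A(g)$ and its inverse are
contractions, and $\pi_A(g)$ is unitary.
\end{proof}

\begin{lemma}\label{factor}
For disjoint $A,B\in\A$, the representations $\pi_{A\uplus B}$ and
$\pi_A\otimes\pi_B$ of $\G$ are unitarily equivalent.
\end{lemma}

\begin{proof}
Consider the partial isometries
\[
R_n=\iota_n^{A\uplus B}(\iota_n^A\otimes\iota_n^B)^*:
H_A\otimes H_B\to H_{A\uplus B}\,.
\]
Let $\zeta_m\in\F(A\uplus B,V_m)$ be a unit vector of density at most
$CM_m$, $C\ge1$, and put $\zeta_{n+1}=(J_n^A\otimes J_n^B)\zeta_n$ for
$n\ge m$. Then $\zeta_n$ has density at most $CM_n$, and $R_n$ sends
$(\iota_m^A\otimes\iota_m^B)\zeta_m$ to $\iota_n^{A\uplus B}\zeta_n$. By
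Lemma \ref{estimates}(c) and \eqref{choice}, consecutive terms of this
sequence differ in norm by
\[
\|(J_n^A\otimes J_n^B-J_n^{A\uplus B})\zeta_n\|=O(2^{-n})\,.
\]
Thus $R_n$ converges strongly to some $R$. The same argument, with
$\zeta_{n+1}=J_n^{A\uplus B}\zeta_n$, shows that $R_n^*$ converges
strongly. Since $R_n^*R_n\to\One$ and $R_nR_n^*\to\One$, the operator $R$
is unitary. Each $R_n$ intertwines the $n$-th approximations to
$\pi_A(g)\otimes\pi_B(g)$ and $\pi_{A\uplus B}(g)$, so $R$ intertwines the
limits.
\end{proof}

\begin{lemma}\label{irred}
For $A\in\A$, the restriction of $\pi_A$ to $\G_A$ is irreducible. For
elementary $A$, so is its restriction to $\St_A$.
\end{lemma}

\begin{proof}
First let $A=D=D_L$. Take $\xi=\xi_{L,m,i}$ and $\eta=\xi_{L,m,j}$, and let
$C\ge1$ bound the density of $\xi$. For $n\ge L,m,i,j$, let $t_n$ be the
contractive function chosen for this pair at step $n$. Denote by
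$\xi_{n+1},\eta_{n+1}$ the images of $\xi,\eta$ in $\F(D,V_{n+1})$. Then
$\|\pi_{n+1}(t_n)\xi_{n+1}-\eta_{n+1}\|\le2^{-n}$. Integrate \eqref{error},
taken at level $n+1$, against $t_n$. By \eqref{next} we get
\[
\|\pi_D(t_n)\iota_m\xi-\iota_m\eta\|\le2^{-n}+
\frac{2\sqrt C\,\|t_n\|_{L_1}}{N_{n+1}}\le(1+2\sqrt C)\,2^{-n}\,.
\]
By Lemma \ref{limit}, $\pi_D$ is continuous on each group $G^\cP$. So
$\pi_D(t_n)$ is a contraction, and it belongs to $\pi_D(\St_D)''$. The pairs
$(\iota_m\xi,\iota_m\eta)$ are dense among all pairs of unit vectors of
$H_D$. Therefore any unit vector can be brought arbitrarily close to any
other by a contraction from $\pi_D(\St_D)''$. This is irreducibility.

In general, take $D=D_L\supset A$. Suppose that $a$ commutes with
$\pi_A(\G_A)$, or with $\pi_A(\St_A)$ when $A$ is elementary. Since
$\pi_A(g)$ depends only on $g|_A$, the operator $a\otimes\One$ commutes with
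$\pi_A(g)\otimes\pi_{D\setminus A}(g)$ for all $g\in\St_D$. By Lemma
\ref{factor} and the first part, $a$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\F(A,V_0)=\C$. Put $\Om_A=\iota_0^A(1)$ and
\[
\phi_A(g)=\ip{\pi_A(g)\Om_A}{\Om_A}
=\lim_n\Phi_0^A\cdots\Phi_{n-1}^A\bigl(\pi_n(g)\bigr)\,.
\]
Since $\sum6r_n\le1/2$, repeated use of Lemma \ref{local} gives two facts.
First, for every $A\in\A$,
\begin{equation}\label{indep}
\phi_A(gg')=\phi_A(g)\phi_A(g')
\end{equation}
if $g,g'$ are supported on sets at distance at least $1$. Second, if $g$ is
supported on a bounded set $C$, then $\phi_A(g)$ is the same for all
$A\supset C^{+1/2}$. Call this common value $\phi(g)$. The function $\phi$
is positive definite on $\G$, and it is invariant under isometries of
$\R^d$, because the construction commutes with them. Let $(\pi,H,\Om)$ be
the cyclic representation defined by $\phi$. Then (e) holds.

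For fixed $a,b\in\G$, the function $g\mapsto\phi(agb)$ is continuous on
$\G(L)$ by Lemma \ref{limit}. This proves (c). The formula
$T_h\pi(g)\Om=\pi(g\circ h^{-1})\Om$ defines a unitary representation of
the isometry group. When $h$ tends to the identity, $g\circ h^{-1}\to g$ in
measure within a fixed $\G(L)$. So (c) gives (d).

Let $A\in\A$ and $D_L\supset A$. The closed span of $\pi(\G_{D_L})\Om$, as
a representation of $\G_{D_L}$, is equivalent to the subrepresentation of
$\pi_{D_{L+1}}$ generated by $\Om_{D_{L+1}}$. So this span is separable
and, by Lemmas \ref{factor} and \ref{irred}, $\G_A$ acts on it by a multiple
of the irreducible representation $\pi_A$. These spans increase to a dense
subspace of $H$. Hence $H$ is separable, and $\pi|_{\G_A}$ is a multiple of
$\pi_A$. Together with Lemma \ref{irred}, this proves (b).

By (b), $\pi(\St)''=\pi(\G)''$. So irreducibility will follow if $\phi$ is
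pure. Let $\psi$ and $\phi-\psi$ be positive definite, and let
$g\in\G_{D_L}$. Put $D=D_{L+2}$. On the group $\G_{D_{L+1}}$ we have
$\phi=\phi_D$, and therefore
\[
\psi(\cdot)=\ip{\pi_D(\cdot)Z\Om_D}{\Om_D}
\]
for some bounded operator $Z$ commuting with $\pi_D(\G_{D_{L+1}})$. By
Lemmas \ref{factor} and \ref{irred}, $Z$ lies in the weakly closed span of
$\pi_D(\G_{D\setminus D_{L+1}})$. Now \eqref{indep} gives
$\psi(g)=\phi(g)\ip{Z\Om_D}{\Om_D}=\phi(g)\psi(1)$. Thus $\phi$ is pure.

Finally, let $\ga\ne1$, let $A$ be a box, and choose $n$ with
$\tau_n(\ga)\ne\One$. By the last claim of Lemma \ref{estimates}(b),
$\pi_A(\ga_A)\iota_{n+1}=\iota_{n+1}\pi_{n+1}(\ga_A)$. The operator
$\pi_{n+1}(\ga_A)$ fixes $\vac$, and it is not the identity, since
$V_{n+1}\supset W_n\supset\tau_n$. So $\pi(\ga_A)$ is not a scalar.
\end{proof}

Suppose that $G$ is a connected Lie group and that its metric is
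Riemannian. Then $\pi$ is irreducible on the smooth gauge group
$C_c^\infty(\R^d,G)$ as well. Indeed, let $\ga=\exp X$, and let $f_j$ be
mollifications of the indicator of a box $A$. The smooth currents
$\exp(f_jX)$ tend to $\ga_A$ in measure within a fixed $\G(L)$, so (c)
applies. With $\om(r)=1/\log(e/r)$, the same representation accepts
compactly supported H\"older currents of every positive exponent.

\section{Property (T) and existence}
Now $G$ is again any locally compact second countable group. Recall
\cite{BHV} that $G$ has property (T) if there are a compact set
$K_0\subset G$ and a constant $C_0$ such that, for every continuous unitary
representation $\rho$ and every vector $\zeta$,
\begin{equation}\label{T}
\|\zeta-P\zeta\|\le C_0\max_{\ga\in K_0}\|\rho(\ga)\zeta-\zeta\|\,,
\end{equation}
where $P$ is the projection onto invariant vectors. Compact groups have
this property.

\begin{theorem}\label{kazhdan}
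Let $G$ have property (T), and $d\ge1$.

(a) $G$ has a nontrivial multiplicative integral over $\R^d$ if and only if
there is a continuous homomorphism, with dense image, from $G$ to a
nontrivial compact metrizable group with trivial center.

(b) A nontrivial multiplicative integral of $G$ has no product state.
\end{theorem}

Two lemmas come first; they do not use property (T). Let $\pi$ be a
multiplicative integral. We represent $\M_A$ as the algebra of all bounded
operators on a Hilbert space, denoted again by $H_A$, so that
$H_{A\uplus B}=H_A\otimes H_B$. A box $A$ can be cut, across the first
coordinate, into $n$ congruent boxes. The first of them is denoted
$A^{(n)}$.

\begin{lemma}\label{trivial}
Let $B\subset Q$ be boxes. If some nonzero Hilbert--Schmidt operator on
$H_Q$ commutes with $\M_B$, then $\pi$ is trivial.
\end{lemma}

\begin{proof}
The operator has the form $\One\otimes b$ on $H_B\otimes H_{Q\setminus B}$,
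so $\dim H_B<\infty$. By homogeneity, $\dim H_B=(\dim H_{B^{(n)}})^n$ for
all $n$. Hence $\dim H_B=1$. Every elementary set is covered by finitely
many disjoint translates of $B$, so all $\pi(g)$ are scalars.
\end{proof}

\begin{lemma}\label{thin}
For every box $A$ we have $\pi(\ga_{A^{(n)}})\to1$ in $\PU(H)$ as
$n\to\infty$, uniformly for $\ga$ in compact sets.
\end{lemma}

\begin{proof}
Let $h_n$ be the shift along the first axis by the width of $A^{(n)}$.
Modulo scalars,
\[
\pi(\ga_A)\,T_{h_n}\pi(\ga_A)^{-1}T_{h_n}^{-1}
=\pi(\ga_{A^{(n)}})\,\pi(\ga_{(A+h_n)\setminus A})^{-1}\,.
\]
Let $\ga$ depend on $n$ and stay in a compact set. The left side tends to
$1$. Write $H=H_A\otimes H'$. The right side is $u_n\otimes v_n$, where
$u_n$ represents $\pi(\ga_{A^{(n)}})$. With suitable phases,
$u_n\otimes v_n\to\One$ strongly. For a unit vector $\xi\in H'$ we get
$\ip{v_n\xi}\xi\,u_n\to\One$ strongly, so $u_n\to1$ modulo scalars.
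\end{proof}

\begin{proof}[Proof of Theorem \ref{kazhdan}]
(a) Given such a homomorphism, compose it with the representation of
Theorem \ref{main}. By density and continuity, the algebras $\M_A$ do not
change, and we obtain a nontrivial multiplicative integral of $G$.

Conversely, let $\pi$ be nontrivial. Fix a box $Q$, and let $K$ be the
closure of $\{\pi(\ga_Q):\ga\in G\}$ in $\PU(H_Q)$. If all $\pi(\ga_Q)$
were scalars, so would be their tensor factors $\pi(\ga_A)$, $A\subset Q$,
contrary to Lemma \ref{trivial}. Thus $K$ is nontrivial.

\emph{$K$ is compact and metrizable.} Let $H_A^0$ be the closed span of the
finite-dimensional subspaces of $H_A$ that are invariant under all
$\pi(\ga_A)$. We claim that
\begin{equation}\label{compactpart}
H_{A\uplus A'}^0=H_A^0\otimes H_{A'}^0\,.
\end{equation}
The inclusion $\supset$ is clear. Let $F\subset H_A\otimes H_{A'}$ be
finite-dimensional and invariant. The partial trace of the projection onto
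$F$ is a positive compact operator on $H_A$ that commutes with all
$\pi(\ga_A)$. So its support lies in $H_A^0$, and
$F\subset H_A^0\otimes H_{A'}$. The same holds for $A'$, which proves
\eqref{compactpart}.

Take $B=Q^{(n)}$, and let $G$ act on the Hilbert--Schmidt operators on
$H_Q$ through conjugation by $\pi(\ga_B)$. By Lemma \ref{thin} and
\eqref{T}, for large $n$ there is an invariant operator $b\ne0$. The partial
trace of $b^*b$ shows that $H_B^0\ne0$. By \eqref{compactpart}, $H_B^0$ is
invariant under $\pi(\ga_A)$ for all elementary $A\subset B$, hence under
$\M_B$. So $H_B^0=H_B$. By homogeneity and \eqref{compactpart},
$H_Q^0=H_Q$. Therefore $H_Q$ is a countable orthogonal sum of
finite-dimensional subspaces $F_m$ invariant under all $\pi(\ga_Q)$. These
operators thus lie in the compact metrizable group
$\prod_m\mathrm U(F_m)$.

\emph{$K$ has trivial center.} Let a unitary $z\in\M_Q$ represent a central
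element of $K$. With suitable phases, $z$ is a strong limit of operators
$\pi(\ga^j_Q)$, $\ga^j\in G$. For elementary $A\subset Q$, consider the
commutators
\begin{equation}\label{comm}
c_A(\ga)=z\,\pi(\ga_A)z^*\pi(\ga_A)^*
=\lim_j\pi(\ga^j_A)\pi(\ga_A)\pi(\ga^j_A)^*\pi(\ga_A)^*\,,
\end{equation}
which do not depend on phases. The limit formula shows that
$c_A(\ga)\in\M_A$ and $c_{A\uplus A'}=c_Ac_{A'}$. Since $c_Q(\ga)$ is a
scalar, $c_A(\ga)$ lies in $\M_A\cap\M_{Q\setminus A}$, and is a scalar
too. So $c_A$ is a continuous character of $G$. The limit formula also
gives $c_{A+h}=c_A$ when both sets lie in $Q$. For a box $A$ it follows
that $c_A=(c_{A^{(n)}})^n$. By Lemma \ref{thin} and the first formula in
\eqref{comm}, $c_{A^{(n)}}\to1$ uniformly on $K_0$. By \eqref{T},
$c_{A^{(n)}}=1$ for large $n$. Hence $c_A=1$ for all boxes $A\subset Q$. So
$z$ commutes with $\M_Q$, and is a scalar.

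(b) We first put \eqref{T} in an averaged form. A continuous cocycle,
$b(\ga\ga')=b(\ga)+\rho(\ga)b(\ga')$, satisfies
$\|b(\ga)\|^2\le2\|b(\ga\ga')\|^2+2\|b(\ga')\|^2$. Integrating in $\ga'$
over a compact neighborhood $N$ of $1$, with respect to left Haar measure,
we get
\begin{equation}\label{average}
\max_{K_0}\|b\|^2\le\mathrm{const}\int_{K_1}\|b(\ga)\|^2\,d\ga\,,
\qquad K_1=N\cup K_0N\,.
\end{equation}
Apply this to $b(\ga)=\rho(\ga)\zeta-\zeta$, where $\|\zeta\|=1$. With a
constant $C_1$ independent of $\rho$ and $\zeta$,
\begin{equation}\label{T2}
\|\zeta-P\zeta\|^2\le C_1\int_{K_1}
\bigl(1-\operatorname{Re}\ip{\rho(\ga)\zeta}\zeta\bigr)\,d\ga\,.
\end{equation}

Suppose that $\M_Q$ has a product state. For elementary $A\subset Q$, let
$\zeta_A$ be the square root of its density matrix on $H_A$. It is a unit
vector in the space of Hilbert--Schmidt operators on $H_A$, and
$\zeta_{A\uplus A'}=\zeta_A\otimes\zeta_{A'}$. Let $\rho_A(\ga)$ be
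conjugation by $\pi(\ga_A)$ on that space, and $P_A$ the projection onto
its invariant vectors. The functions
\[
f_A(\ga)=\ip{\rho_A(\ga)\zeta_A}{\zeta_A}
\]
take values in $[0,1]$, being traces of products of two positive
operators, and $f_{A\uplus A'}=f_Af_{A'}$. For $B=Q^{(n)}$ we have
$f_B(\ga)=\ip{\pi(\ga_B)\zeta_Q\pi(\ga_B)^*}{\zeta_Q}$, which tends to $1$
uniformly on $K_1$ by Lemma \ref{thin}. Fix $n$ so large that
$C_1\int_{K_1}(-\log f_B)\,d\ga\le1/2$.

For any partition $B=A_1\uplus\dots\uplus A_m$ into elementary sets,
\eqref{T2} and the inequality $1-f\le-\log f$ give
\begin{multline*}
\|(P_{A_1}\otimes\dots\otimes P_{A_m})\zeta_B\|^2
\ge1-\sum_i\|\zeta_{A_i}-P_{A_i}\zeta_{A_i}\|^2\\
\ge1-C_1\int_{K_1}\sum_i(-\log f_{A_i})\,d\ga\ge\frac12\,.
\end{multline*}
These projections decrease along the directed set of partitions. Their
limit is the projection onto the Hilbert--Schmidt operators on $H_B$ that
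commute with $\M_B$, and it is not zero. By Lemma \ref{trivial}, $\pi$ is
trivial.
\end{proof}

The proof of (a) shows that the center of a Kazhdan group always acts by
scalars. So the assumption on the center in Theorem \ref{main} is
necessary. For instance, every multiplicative integral of $\SU(2)$ comes
from $\SO(3)$.

\begin{corollary}\label{perfect}
Let $G$ be compactly generated, with dense commutator subgroup. Then $G$ has
a nontrivial multiplicative integral over $\R^d$ if and only if it fails
property (T) or has a nontrivial finite-dimensional continuous unitary
representation. In particular, a connected simple Lie group has a nontrivial
multiplicative integral if and only if it is compact, or locally isomorphic
to $\SO(n,1)$ or $\SU(n,1)$.
\end{corollary}

\begin{proof}
Groups without property (T) are covered by Lemma \ref{fock} below. Let $G$
have property (T). Necessity follows from Theorem \ref{kazhdan}(a) and the
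Peter--Weyl theorem. For sufficiency, let $K$ be the closure of the image of
a nontrivial finite-dimensional unitary representation, and $Z$ its center.
The commutator subgroup of $K$ is dense, so $K\ne Z$. If $z\in K$ is central
modulo $Z$, then $\ga\mapsto z\ga z^{-1}\ga^{-1}$ is a continuous
homomorphism $K\to Z$, and must be trivial. Thus $K/Z$ has trivial center,
and Theorem \ref{kazhdan}(a) applies.

A noncompact connected simple Lie group has no nontrivial
finite-dimensional continuous unitary representation. It fails property (T)
exactly when it is locally isomorphic to $\SO(n,1)$ or $\SU(n,1)$
\cite[Sect.~3.5]{BHV}.
\end{proof}

So $\SL(3,\Z)$ has a nontrivial multiplicative integral, while
$\SL(3,\R)$ has none.

We return to Feldman's theme, the extension to all measurable sets. The
modulus $\om$ in Theorem \ref{main} is arbitrary, and yet it cannot be
dispensed with.

\begin{corollary}
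Let $G$ be as in Theorem \ref{main}, and $Q$ a box. No nontrivial
multiplicative integral of $G$ is continuous on $\St_Q$ for convergence in
measure. There are uncountably many pairwise inequivalent multiplicative
integrals of $G$ over $\R^d$.
\end{corollary}

\begin{proof}
Let $\pi$ be nontrivial, and $\zeta$ a Hilbert--Schmidt operator on $H_Q$
with $\|\zeta\|_2=1$. For every box $B\subset Q$, however small, some
$g\in\St_B$ satisfies $\|\pi(g)\zeta\pi(g)^*-\zeta\|_2>1/2$. Otherwise the
point of least norm in the closed convex hull of the orbit of $\zeta$ would
contradict Lemma \ref{trivial}. This proves the first claim.

Given nontrivial integrals $\pi^1,\pi^2,\dots$, choose accordingly
$g_{m,j}\in\St_Q$, supported on sets of measure at most $2^{-m-j}$, such
that $\pi^m(g_{m,j})$ does not tend to $1$ modulo scalars as $j\to\infty$.
The function
\[
\om(r)=r+\sup_{m,j}\,\sup_{|h|\le r}
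\int\dist\bigl(g_{m,j}(x+h),g_{m,j}(x)\bigr)\,dx
\]
tends to $0$ with $r$. For this $\om$, all $g_{m,j}$ lie in one set
$\G(L)$. The representation $\pi$ of Theorem \ref{main} then satisfies
$\pi(g_{m,j})\to\One$ as $j\to\infty$, for every $m$. So it is equivalent to
none of the $\pi^m$.
\end{proof}

\appendix
\section{Appendix: The classical case}
The following lemma combines the Fock construction of
\cite{Ar,VGG1,VGG2} with a theorem of Shalom. No novelty is claimed for it.
We include a proof because Corollary \ref{perfect} needs it in the form of
Definition \ref{def}.

\begin{lemma}\label{fock}
Let $G$ be compactly generated, with dense commutator subgroup, and without
property (T). Then $G$ has a nontrivial multiplicative integral over $\R^d$
with a product state.
\end{lemma}

\begin{proof}
By Shalom's theorem (\cite{Sh}; see \cite[Th.~3.2.1]{BHV}), a compactly
generated locally compact second countable group without property (T) has
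an irreducible unitary representation $\rho$, on a space $X$, whose
coboundaries are not dense among its continuous cocycles for locally uniform
convergence. Here $\rho$ is nontrivial, since $G$ has no nonzero continuous
homomorphism to $\C$.

Let $N$ be a compact symmetric neighborhood of $1$ that generates $G$, and
let $\mu$ be the symmetrization of normalized Haar measure on $N^2$. By
\eqref{average} with $K_0=N$, the norm of $L_2(\mu)$ makes the cocycles a
Hilbert space, with the topology of locally uniform convergence. Take a
cocycle $b\ne0$ orthogonal to all coboundaries. Since
$\rho(\ga)^{-1}b(\ga)=-b(\ga^{-1})$, orthogonality means that
$\int b\,d\mu=0$.

On the Fock space over $L_2(\R^d;X)$, with exponential vectors $\Exp v$, the
standard projective representation of $\St$ is given by
\begin{multline*}
\ip{\pi(g)\Exp v}{\Exp u}=\\
\exp\int\Bigl(-\tfrac12\|b(g)\|^2+\ip v{b(g^{-1})}+\ip{b(g)}u
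+\ip{\rho(g)v}u\Bigr)\,dx\,,
\end{multline*}
where $g,u,v$ are evaluated at $x$. It is translation covariant, continuous
in the sense of Definition \ref{def}(a), and has the product vector
$\Exp0$. The group $\St_A$ acts only on the tensor factor $\F(A,X)$. It
remains to show that it acts irreducibly there.

Partition $A$ into boxes $A_i$, and let $\nu_i$ be compactly supported
probability measures on $G$. Choose rapidly oscillating $g_j\in\St_A$, with
values in a fixed compact set, whose distribution on each box inside $A_i$
tends to $\nu_i$. If all $\nu_i=\mu$, then $\pi(g_j)$ tends weakly to a
positive multiple of the operator $\Exp v\mapsto\Exp(Rv)$, where
$R=\int\rho\,d\mu$. The self-adjoint contraction $R$ has no eigenvalue
$\pm1$, since the support of $\mu$ contains $N$ and $\rho$ has no nonzero
invariant vector. So $R^n\to0$ strongly, and $\pi(\St_A)''$ contains the
projection onto $\Exp0$ in $\F(A,X)$.

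For general $\nu_i$, the vectors $\pi(g_j)\Exp0$ tend weakly to a positive
multiple of $\Exp v$, where $v=\int b\,d\nu_i$ on $A_i$. So the cyclic
subspace of $\Exp0$ contains $\Exp v$ for every step function $v$ with
values in the convex hull of $b(G)$. This hull contains $0$. By analyticity,
the same holds for all linear combinations of such $v$. These are dense in
$L_2(A;X)$, because the span of $b(G)$ is nonzero and $\rho$-invariant. Thus
$\pi(\St_A)''$ contains the projection onto a cyclic vector, and is the
algebra of all bounded operators on $\F(A,X)$.
\end{proof}

\end{document}
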